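\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}

\newtheorem*{teono}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sO}{\mathscr O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
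\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sY}{\mathsf Y}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\mult}{\mathrm{mult}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Non-cuspidal Hida theory for unitary groups]{Non-cuspidal Hida theory over unitary Shimura varieties, with or without ordinary locus}
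\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop Hida theory for all holomorphic modular forms, cuspidal or not, on unitary Shimura varieties of any signature at an odd unramified prime. If the ordinary locus is empty, every ordinary form is cuspidal. Otherwise the ordinary forms are a split extension of the cusp forms on the largest boundary strata by the cusp forms. In both cases the control theorem holds in every weight of a holomorphic discrete series, with any nebentypus, and this range of weights is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Hida's theory of ordinary families \cite{Hi86} was extended in \cite{Hi02} to the Shimura varieties of PEL type whose special fibre has ordinary points. For unitary groups this is a real restriction: a Picard surface has no ordinary point at an inert prime. Brasca and Rosso \cite{BR} removed it by working over the $\mu$-ordinary locus. Their main theorem says that, at an odd unramified prime, the ordinary $p$-adic \emph{cusp} forms are dual to a finite free module over an Iwasawa algebra, and that those of \emph{very regular} weight are classical. The latter condition includes an unspecified lower bound on the weight. They observe that their argument breaks down for non-cuspidal forms, which need not lift from characteristic $p$ in a given weight. In this paper we treat all modular forms, and we find the exact set of weights in which the control theorem holds.

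Here is the setting. Let $F$ be a CM field and $G$ a group of unitary similitudes in $n$ variables over $F$, with signatures $(a_\sigma,b_\sigma)$. Let $T$ be the diagonal torus of $G_{\Z_p}$, let $L/\Q_p$ be a large enough finite extension with integers $\cO$, and put $\Lambda=\cO\llbracket T(\Z_p)\rrbracket$. We write $\cV$ for the $\Lambda$-module of all $p$-adic modular forms with coefficients in $L/\cO$, defined on the $\mu$-ordinary Igusa tower, and $\cV^{\cusp}$ for the submodule of cusp forms. A star denotes the Pontryagin dual. A classical weight is a tuple $\kappa=(\kappa_{\sigma,1}\ge\dots\ge\kappa_{\sigma,a_\sigma})_\sigma$. It is the weight of a holomorphic discrete series exactly when
\begin{equation}\label{DS}\tag{DS}
\kappa_{\sigma,a_\sigma}+\kappa_{\bar\sigma,b_\sigma}\ge n\qquad\text{whenever } a_\sigma b_\sigma\neq0 .
\end{equation}
We denote by $M_\kappa(K_1(l),\varepsilon)$ and $S_\kappa(K_1(l),\varepsilon)$ the spaces of classical modular forms and cusp forms of level $\Gamma_1(p^l)$ and nebentypus $\varepsilon$.

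\begin{teono}
Suppose that $p$ is odd and unramified in the Shimura datum (Assumption~\ref{ass}), and fix a neat tame level.
\begin{enumerate}
\item The ordinary projector $e_G$ is defined on all of $\cV$. The $\Lambda$-module $\cV^{\ord,*}$ is of finite type and $\cV^{\cusp,\ord,*}$ is projective.
\item If the ordinary locus is empty, then $\cV^{\ord}=\cV^{\cusp,\ord}$.
\item If the ordinary locus is not empty, there is a split exact sequence of $\Lambda$-modules
\[
0\to\cV^{\cusp,\ord}\to\cV^{\ord}\to\bigoplus_{\fc}\cV_{\fc}^{\cusp,\ord}\to0 .
\]
Here $\fc$ runs over the cusp labels of rank one, and $\cV_\fc^{\cusp}$ is a space of $p$-adic cusp forms on $G_1\times\Res_{F/\Q}\Gm$, where $G_1$ has signatures $(a_\sigma-1,b_\sigma-1)$. The module $\cV_\fc^{\cusp,\ord,*}$ is finite projective over $\Lambda/(u-1:u\in E_\fc)$, for a torsion-free subgroup $E_\fc$ of finite index in $\cO_F^\times$.
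\item For every $\kappa$ satisfying \eqref{DS}, every $l\ge1$ and every character $\varepsilon$ of $T(\Z/p^l)$ there are Hecke equivariant isomorphisms
\begin{align*}
M_\kappa(K_1(l),\varepsilon)^{\ord}&\xrightarrow{\ \sim\ }\Hom_\Lambda\bigl(\cV^{\ord,*},L(\kappa\varepsilon)\bigr),\\
S_\kappa(K_1(l),\varepsilon)^{\ord}&\xrightarrow{\ \sim\ }\Hom_\Lambda\bigl(\cV^{\cusp,\ord,*},L(\kappa\varepsilon)\bigr).
\end{align*}
If $\varepsilon=1$ and all the inequalities imposed on $\kappa$ are strict, the spaces on the left can be replaced by the ordinary forms of level prime to $p$.
\item If $\kappa$ does not satisfy \eqref{DS}, the second isomorphism fails for some tame level and some $\varepsilon$.
\end{enumerate}
\end{teono}

In particular, if the ordinary locus is empty or $F$ is imaginary quadratic, the module $\Hom_\Lambda(\cV^{\ord,*},\Lambda)$ of all Hida families is finite projective over $\Lambda$ and specialises to the classical spaces in (4). We deduce the theorem from a stronger one, Theorem~\ref{thm:P}, about forms which are ordinary for a single Hecke operator. These make up an admissible representation of the group of self-quasi-isogenies of the $\mu$-ordinary $p$-divisible group, and we determine its boundary part completely.

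We use the polarised Igusa tower, as in \cite{EM} and in the variant proposed in \cite[\S2.3]{BR}. This is why $\Lambda$ is the usual Iwasawa algebra, with a variable for the similitude factor, and not the twisted algebra of \cite{BR}. We do not use the main theorem of \cite{BR}. We keep its hypothesis on $p$; ramified primes are not treated here.

The proof has three ingredients.
\begin{itemize}
\item Part (2) comes from a mismatch between two powers of $p$. For $\mathrm{GU}(2,1)$ at an inert prime, $\UU_p$ is a sum of $p^4$ terms divided by $p^3$, and at a cusp of the Igusa tower all the terms are equal. A factor $p$ is left over in the same way whenever the ordinary locus is empty.
\item For part (4) we regard a modular form as a differential form of top degree. Away from the $\mu$-ordinary locus the iterated Hecke correspondences are more and more ramified. So modulo $p^m$ the form can be extended by zero on a high iterate, and Grothendieck's trace makes it a global section. This gives finiteness and classicality at once, without reduced Hasse invariants.
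\item For part (3) we use that, on the ordinary locus, one Hecke operator is a left inverse of a lift of Frobenius and preserves the ideals of all the boundary strata.
\end{itemize}
The second argument descends from Kassaei's gluing method \cite{Ka} and from the normalisation of Hecke operators by dualising sheaves in \cite{FP}; it uses the dynamics of the Hodge--Tate period map, as does \cite{BP1}. The third is a form of Frobenius splitting \cite{MR}.

Several other works bear on these questions. Eischen and Mantovan \cite{EM} study $p$-adic forms on the $\mu$-ordinary locus. Following Pilloni \cite{Pil}, X.~Zhang \cite{Zh} develops Hida theory for Shimura varieties of Hodge type, and Marcil \cite{Ma} treats parabolic ordinarity for unitary groups with ordinary locus. Their freeness and classicality statements concern cusp forms, and the latter need sufficiently large or regular weights. Boxer and Pilloni \cite{BP1} prove that overconvergent cusp forms of small slope are classical in the whole range \eqref{DS}, which is the essential content of the cuspidal half of (4). For non-cuspidal forms they need a stronger slope condition, which ordinary forms satisfy only under a further restriction on the weight. Their integral theory \cite{BP2} is for Siegel varieties. Exact sequences like the one in (3) are due to Skinner and Urban \cite{SU} for $\mathrm U(2,2)$ and to Hsieh \cite{Hs} for $\mathrm U(n,1)$, at split primes, and to Liu and Rosso \cite{LR} for Siegel forms which are assumed to vanish on the deep strata. Liu and Rosso indicate that their method extends to varieties without ordinary locus. Part (2) shows that the boundary term is then zero.

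The paper is organised as follows. Sections~\ref{sec:datum} and~\ref{sec:forms} set up the Shimura varieties and the Igusa tower, and Section~\ref{sec:hecke} proves the integrality of the Hecke operators. Section~\ref{sec:class} contains the classicality argument and Section~\ref{sec:boundary} the study of the boundary. Parts (1)--(4) of the theorem are proved in Section~\ref{sec:hida}, and part (5) in the appendix.

\section{Shimura datum and $\mu$-ordinary locus}\label{sec:datum}

\subsection{PEL data}
Let $\VV$ be an $\cO_F$-lattice of rank $n$, with a nondegenerate alternating pairing to $\Z$ for which the adjoint of $\gamma\in\cO_F$ is $\bar\gamma$. Put $V=\VV\otimes\Q$ and let $G$ be the group of $\cO_F$-linear similitudes of $\VV$. We fix a polarised complex structure on $V_{\mathbb R}$, which defines a Shimura datum, and a neat compact open subgroup $\cH\subset G(\A_f^p)$.

\begin{ass}\label{ass}
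The prime $p$ is odd and unramified in $F$, and the pairing is perfect on $\VV_p=\VV\otimes\Z_p$.
\end{ass}

Fix an isomorphism $\C\cong\C_p$ and a basis of $\Z_p(1)$. Let $\Sigma=\Hom(F,\C_p)$, let $\Phi\subset\Sigma$ be a CM type, and for a prime $v\mid p$ of $F$ let $\Sigma_v$ be the set of embeddings inducing $v$. The integer $a_\sigma$ is the rank of the $\sigma$-part of the Lie algebra of the universal abelian variety, and $b_\sigma=n-a_\sigma=a_{\bar\sigma}$. The field $L$ contains all the $\sigma(F)$ and has uniformiser $\varpi$. Our constructions commute with finite extensions of $L$, and we enlarge $L$ when needed. Totally definite signatures are allowed. To describe the boundary we also allow $n=0$, with $G=\Gm$ and its usual zero-dimensional Shimura varieties.

\subsection{The group at $p$}
Choose a basis $e_1,\dots,e_n$ of $\VV_p$ over $\cO_F\otimes\Z_p$ in which the hermitian form is antidiagonal. Let $B=TN$ be the upper triangular Borel subgroup of $G_{\Z_p}$, and write $t_1,\dots,t_n$ for the entries of $t\in T$. Let $V_{v,a}$ be the $F_v$-span of $e_1,\dots,e_a$, and set
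\[
\mathbf a_v=\{a_\sigma:\sigma\in\Sigma_v\},\qquad V^{\mult}=\bigoplus_{v\mid p}V_{v,\min\mathbf a_v}.
\]
Let $P=JU$ be the parabolic subgroup which stabilises the $V_{v,a}$ for $v\mid p$ and $a\in\mathbf a_v$, with Levi factor $J\supset T$. Put $B_J=B\cap J$ and $N_J=N\cap J$. A subscript $0$ denotes $\Z_p$-points, and $J_l$ is the kernel of $J_0\to J(\Z/p^l)$ for $l\geq1$. We let
\[
K(l)\subset K_1(l)\subset K_0(l)\subset G_0
\]
be the inverse images of $U(\Z/p^l)$, $N(\Z/p^l)$ and $B(\Z/p^l)$.

The positive roots of $G_L$ are the characters $\sigma(t_i/t_j)$ with $i<j$. Each occurs once with $\sigma\in\Phi$, because $\sigma(t_i/t_j)=\bar\sigma(t_{n+1-j}/t_{n+1-i})$. Such a root is \emph{non-compact} if $i\le a_\sigma<j$, and \emph{compact} otherwise. The non-compact positive roots all occur in $U$. Their product $\kappa_0$ extends to a character of $P$.

Let $T^+$ be the monoid of values at $p$ of the dominant cocharacters of the maximal split subtorus of $T$. We fix $z\in T^+$, central in $J$, such that $|\beta(z)|\le|p|$ for every root $\beta$ of $U$. We also fix $t_B\in zT^+$ such that $|\beta(t_B)|\le|p|$ for every positive root. If every $\mathbf a_v$ has one element, then all the roots of $U$ are non-compact; in this case we take for $z$ the diagonal element equal to $p$ on $V^{\mult}$ and to $1$ on $V_p/V^{\mult}$.

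\subsection{Shimura varieties}
Let $X/\cO$ be the smooth integral model of the Shimura variety of level $\cH G_0$, and $r$ its relative dimension. Let $X^*$ be its minimal compactification and $\pi\colon X^{\tor}\to X^*$ a smooth projective toroidal one, with boundary divisor $D$ and semi-abelian scheme $\cG$ \cite{La13}. For $K\subset G(\Q_p)$ compact open, $X_K\subset X_K^*$ denote the Shimura variety of level $\cH K$ over $L$ and its minimal compactification. If $K\subset G_0$, then $X_K^{\tor}$ is the normalisation of $X^{\tor}_L$ in $X_K$.

Let $X_\infty\subset X_\infty^*$ be the limits over $K$. Their points will have values in complete algebraically closed extensions $C$ of $\C_p$. A point of $X_\infty$ is a pair $y=(A,\alpha)$, where $A$ is an abelian variety with PEL structure up to $p$-power isogeny and $\alpha\colon V_p\to V_pA$ is a similitude. The group $G(\Q_p)$ acts by $yg=(A,\alpha g)$, and on functions by $(g\varphi)(y)=\varphi(yg)$. We write $A_y$ for the member of the isogeny class with Tate module $\alpha(\VV_p)$.

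\subsection{The $\mu$-ordinary locus}
We recall the facts that we need. The $\mu$-ordinary locus is dense in the special fibre of $X$, and there are ordinary points if and only if every $\mathbf a_v$ has one element \cite{We}. A boundary point is called $\mu$-ordinary if the abelian part of $\cG$ is; such points are dense in the special fibre of $D$. Some power of the ample Hodge line bundle on $X^*$ has a section $\Ha$ over $\cO$ whose non-vanishing locus in the special fibre is the $\mu$-ordinary locus (see \cite{GN}, and \cite{Bo,LS} for the boundary). We denote by $S$, $S^{\tor}$ and $S^*$ the corresponding open formal subschemes of the $p$-adic completions. The last one is affine.

Let $\BT$ be the canonical lift to $\cO$ of the split $\mu$-ordinary $p$-divisible group. Its $v$-part is the product of $n$ generalised Lubin--Tate groups of $\cO_{F_v}$-height one, the Lie algebra of the $i$-th being of type $\{\sigma\in\Sigma_v:i\le a_\sigma\}$. We identify $T_p\BT$ with $\VV_p$, in such a way that $e_i$ corresponds to the $i$-th factors. Then $J_0$ is the group of automorphisms of $\BT$ which respect the grading by slopes, the $\cO_F$-action and, up to a scalar, the polarisation. The Galois group of $L$ acts on $T_p\BT$ through the centre of $J_0$.

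Over $S$, the slope filtration of $\cG[v^\infty]$ lifts uniquely to a filtration by $p$-divisible subgroups $H_{v,a}$ of $\cO_{F_v}$-height $a\in\mathbf a_v$. Its graded pieces are pro-\'etale locally isomorphic to those of $\BT$ \cite[\S2.1]{Mo}, \cite[\S3]{EM}. The connected part of $\cG[p^\infty]$, with its filtration, extends to $S^{\tor}$ \cite[\S2.2]{BR}.

\section{Modular forms and the Igusa tower}\label{sec:forms}

\subsection{Classical modular forms}
For $\sigma\in\Phi$ let $\omega_\sigma$ be the dual of $(\Lie\cG)_\sigma$, and let $\omega_{\bar\sigma}$ be the $\sigma$-part of $\omega_{\cG^\vee}$. Their ranks are $a_\sigma$ and $b_\sigma$, and the polarisation identifies $\omega_{\bar\sigma}$ with the dual of $(\Lie\cG)_{\bar\sigma}$. For a weight $\kappa$, the sheaf $\omega^\kappa$ is the tensor product over $\sigma\in\Sigma$ of the Schur functors of highest weight $\kappa_\sigma$ applied to $\omega_\sigma$. We also regard $\kappa$ as the character
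\[
\kappa(t)=\prod_{\sigma\in\Phi}\ \prod_{i\le a_\sigma}\sigma(t_i)^{\kappa_{\sigma,i}}\prod_{i\le b_\sigma}\sigma(t_{n+1-i})^{-\kappa_{\bar\sigma,i}}
\]
of $T$. The character $\kappa_0$ corresponds to the weight with entries $\kappa_{\sigma,i}=b_\sigma$. We always put
\[
\lambda=\kappa\kappa_0^{-1}.
\]
Condition \eqref{DS} says that $\lambda$ is dominant for $G$. The Kodaira--Spencer map gives isomorphisms
\begin{equation}\label{KS}
\Omega^1_X\cong\bigoplus_{\sigma\in\Phi}\omega_\sigma\otimes\omega_{\bar\sigma},\qquad\omega^\kappa\cong\Omega^r_X\otimes\omega^\lambda .
\end{equation}
In characteristic zero these sheaves and isomorphisms are functorial for quasi-isogenies. Thus the fibres at $y$ and at $yg$ are identified, and $G(\Q_p)$ acts on modular forms by $(gf)(y)=f(yg)$. This action extends to the sheaves of modular forms and of cusp forms on the minimal compactifications.

We write $M_\kappa(K)$ and $S_\kappa(K)$ for the $L$-spaces of modular forms and cusp forms of level $\cH K$. The subspace of $M_\kappa(K_1(l))$ on which $T_0$ acts by $\varepsilon$ is $M_\kappa(K_1(l),\varepsilon)$, and similarly for cusp forms.

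\subsection{The Igusa tower}
Let $\Ig\to S^{\tor}$ classify a scalar in $\Z_p^\times$ together with isomorphisms between the connected graded pieces of $\BT$ and those of $\cG[p^\infty]$, which respect the polarisation of the bi-infinitesimal part up to that scalar. It is a pro-\'etale $J_0$-torsor. Over $S$ the \'etale piece is trivialised by duality. Put $\Ig_l=\Ig/J_l$.

Suppose that the Galois group of $L$ acts trivially on $\BT[p^l]$; we assume this whenever we compare $\Ig_l$ with a Shimura variety. Taking Tate modules identifies the generic fibre of $\Ig_l$ with an open and closed subspace of the part of $X^{\tor}_{K(l)}$ lying over $S^{\tor}$. It is the subspace where the level structure matches $V_{v,a}$ with $H_{v,a}$ modulo $p^l$. It is the inverse image of an affinoid open $\Ig_l^*$ of $X^*_{K(l)}$.

Let $\cI^*\subset X^*_\infty$ be the set of points which map to $\Ig^*_l$ for all $l$, and $\cI=\cI^*\cap X_\infty$. A point $(A,\alpha)$ lies in $\cI$ if and only if the semi-abelian reduction of $A$ is $\mu$-ordinary and $\alpha(V_{v,a})=V_pH_{v,a}$ for all $v$ and $a\in\mathbf a_v$. Hence $\cI$ is stable under $P(\Q_p)$. The same description, applied to the fibres of $\cG$, shows this for $\cI^*$.

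\begin{defi}
Let $R_l=H^0(\Ig_l,\sO)$ and $I_l=H^0(\Ig_l,\sO(-D))$, and let $R$ and $I$ be the $p$-adic completions of their unions over $l$. The spaces of $p$-adic modular forms are
\[
\cW=R\otimes L/\cO,\quad\cW^{\cusp}=I\otimes L/\cO,\quad\cV=\cW^{N_{J,0}},\quad\cV^{\cusp}=(\cW^{\cusp})^{N_{J,0}} .
\]
\end{defi}

The ring $R_l$ consists of the analytic functions on $\Ig_l^*$ bounded by $1$, and this bound can be checked at the generic points of the special fibre of $\Ig_l$. We view elements of $R$ as $U_0$-invariant functions on $\cI^*$. For a continuous representation $M$ of $J_0$ on a finitely generated $\cO$-module, let $\cF_M$ be the associated coherent sheaf on $S^{\tor}$. The next proposition adapts standard arguments of Lan to the Igusa tower.

\begin{prop}\label{prop:FJ}
\begin{enumerate}
\item For every $M$ and $i>0$ we have $H^i(S^{\tor},\cF_M(-D))=0$.
\item The map $R_l\to H^0(\Ig_l,\sO/p^m)$ is surjective.
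\end{enumerate}
\end{prop}

\begin{proof}
In (1) we may assume that $M$ is finite. As $S^*$ is affine, it suffices to prove both statements after completing along the fibre of $\pi$ at a geometric point of $S^*$. By \cite[\S\S6.2, 6.4, 7.2]{La13} and \cite[\S4]{La16}, this completion is a quotient $\mathfrak X/\Gamma$ of the following shape. Let $\sY$ be the character group of the torus part of $\cG$, and $A'$ its abelian part, over the completed strict local ring of the stratum of $X^*$. Then $\Gamma\subset\GL_{\cO_F}(\sY)$ is a neat arithmetic group. The formal scheme $\mathfrak X$ is the completion of a torus embedding of a torus torsor $\Spec\bigoplus_h\cL(h)$ over an abelian scheme $\cC$, where $h$ runs over a lattice of hermitian tensors on $\sY_\Q$. There is an equivariant finite \'etale map $\cC\to\Hom_{\cO_F}(\sY,A'^\vee)$. For some integer $\nu$ prime to $p$, the sheaves $\cL(h)^{\nu}$ are, equivariantly, the pullbacks of the products of Poincar\'e bundles prescribed by $\nu h$. For $\cF$ coherent on $\cC$, the toric computation in \cite[\S\S4--7]{La16} gives
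\[
H^0(\mathfrak X,\cF)=\prod_{h\ge0}H^0(\cC,\cL(h)\otimes\cF),\qquad
H^i(\mathfrak X,\cF(-D))=\prod_{h>0}H^i(\cC,\cL(h)\otimes\cF).
\]
On $\mathfrak X$ the $p$-divisible group of $\cG$ is that of the Raynaud extension, so the Igusa tower is pulled back from $\cC$.

(1) For $h>0$ the sheaf $\cL(h)$ is ample. The sheaf $\cF_M$ is trivialised by an \'etale isogeny, so on the closed fibre it is an iterated extension of torsion line bundles. The terms with $i>0$ therefore vanish. As $\Gamma$ acts freely on the definite $h$, the $\Gamma$-module $H^0(\mathfrak X,\cF_M(-D))$ is coinduced and has no higher cohomology.

(2) The completion of $\Ig_l$ is a disjoint union of quotients $(\mathfrak X\times_\cC\cC')/\Gamma'$, with $\cC'\to\cC$ connected finite \'etale and $\Gamma'\subset\Gamma$ of finite index. We must show that, for $h\ge0$ with stabiliser $\Gamma'_h$, the module $H^0(\cC',\cL(h))^{\Gamma'_h}$ commutes with reduction modulo $p^m$. Let $\sY_h$ be the smallest direct summand of $\sY$ which supports $h$. The tensor $h$ is definite on $\sY_h$, so by neatness $\Gamma'_h$ acts trivially on $\sY_h$. Consider the Stein factorisation
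\[
\cC'\to\cC_h\to\Hom_{\cO_F}(\sY_h,A'^\vee),
\]
whose second map is finite \'etale. On the fibres of the first map, $\cL(h)$ is $\nu$-torsion. As $p\nmid\nu$, it is either non-trivial on all the fibres, and then our module is zero with any coefficients, or it descends to an ample sheaf on $\cC_h$. In the second case $\Gamma'_h$ acts on $\cC_h$ by deck transformations, and the elements acting trivially multiply $\cL(h)$ by $\nu$-th roots of unity. If one of these roots is not $1$, the module is again zero with any coefficients. Otherwise it is the module of sections of an ample line bundle on the abelian scheme $\cC_h/\Gamma'_h$, which commutes with base change.
\end{proof}

It follows that $R=H^0(\Ig,\sO)$ and $\cW=\varinjlim_{m,l}H^0(\Ig_l,\sO/p^m)$, and similarly for cusp forms. Moreover, the functor $M\mapsto\Hom_{J_0}(M,\cW^{\cusp})=H^0(S^{\tor},\cF_{M^*}(-D))$ is exact on finite modules. Hence
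\begin{equation}\label{inj}
\cW^{\cusp}\text{ is an injective smooth torsion }\cO[J_0]\text{-module.}
\end{equation}

We put $\widehat M_\kappa(l)=H^0(\Ig_l,\omega^\kappa)[1/p]$ and $\widehat S_\kappa(l)=H^0(\Ig_l,\omega^\kappa(-D))[1/p]$. These are Banach spaces for the supremum norm. The group $J_0$ surjects onto $(G/G^{\der})(\Z_p)$, so $\Ig_l$ meets every component of $X_{K(l)}$. Thus restriction embeds $M_\kappa(K(l))$ in $\widehat M_\kappa(l)$.

\subsection{The Hodge--Tate map}
Let $\Fl=\prod_{\sigma\in\Phi}\mathrm{Gr}(a_\sigma,V_\sigma)$, where $V_\sigma=V\otimes_{F,\sigma}L$. For $y=(A,\alpha)$, the Hodge--Tate sequence
\[
0\to\Lie A\to V_pA\otimes C\to\omega_{A^\vee}\to0
\]
defines a point $x(y)=\alpha^{-1}(\Lie A)$ of $\Fl$. We have $x(yg)=g^{-1}x(y)$, and $y\mapsto x(y)$ is continuous \cite[Lemma III.3.4]{Sc}. Let $x_0\in\Fl$ be the point whose $\sigma$-component is spanned by $e_1,\dots,e_{a_\sigma}$. It is fixed by $P$.

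Applying the construction of $\omega^\kappa$ to the tautological bundles gives a $G$-equivariant bundle $\cE^\kappa$ on $\Fl$, and $\alpha^{-1}$ identifies $\omega^\kappa_y$ with $\cE^\kappa_{x(y)}$. By \eqref{KS}, it also identifies $\Omega^1_y$ with the \emph{tangent} space of $\Fl$ at $x(y)$. The lattice $\VV\otimes\cO_C$ defines $G(\cO_C)$-invariant norms $\|\cdot\|$ on these bundles. If $y$ has good reduction, the integral model of $A_y$ defines norms $|\cdot|_y$ on $\omega_y^\kappa$ and $\Omega^1_y$.

\begin{lemma}\label{lem:HT}
Let $y=(A,\alpha)$ have good reduction.
\begin{enumerate}
\item There is a constant $c$, depending only on $\kappa$, such that $c^{-1}|w|_y\le\|\alpha^{-1}w\|\le c|w|_y$ for all $w\in\omega^\kappa_y$. The same holds for $\Omega^1_y$.
\item We have $y\in\cI$ if and only if $x(y)=x_0$. For such $y$ and $w\neq0$ in the line $\omega_y^{\kappa_0}$, the ratio $|w|_y/\|\alpha^{-1}w\|$ does not depend on $y$.
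\end{enumerate}
\end{lemma}

\begin{proof}
For a $p$-divisible group $H$ over $\cO_C$, the cokernel of $T_pH\otimes\cO_C\to\omega_{H^\vee}$ is killed by $p$ \cite[Th\'eor\`eme II.1.1]{Fa}. Applying this to $A_y$ and its dual gives (1). If $y\in\cI$, comparing dimensions gives $(\Lie A)_\sigma=(\Lie H_{v,a_\sigma})_\sigma=(V_pH_{v,a_\sigma}\otimes C)_\sigma$, so $x(y)=x_0$. Conversely, $p$-divisible groups over $\cO_C$ are classified by their Tate module with its Hodge--Tate filtration \cite[Theorem B]{SW}. So if $x(y)=x_0$, then $\alpha$ comes from an isomorphism $\BT\cong A_y[p^\infty]$. This proves that $y\in\cI$, and also the last assertion.
\end{proof}

Let $\rho_\kappa$ be the space of $U$-coinvariants of $\cE^\kappa_{x_0}$. It is the irreducible representation of $J$ of lowest weight $\kappa^{-1}$. For $t\in T^+$, the operator $\kappa(t)t$ has norm at most $1$ on $\cE^\kappa_{x_0}$. The operator $\kappa(z)z$ is the identity on $\rho_\kappa$ and has norm at most $|p|$ on the kernel of $\cE^\kappa_{x_0}\to\rho_\kappa$.

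For $f\in\widehat M_\kappa(l)$ and $y=(A,\alpha)\in\cI$, let $f^\flat(y)$ be the image of $\alpha^{-1}f(y)$ in $\rho_\kappa\otimes C$. This has an algebraic description. The filtration $(H_{v,a})$ induces a filtration of $\omega^\kappa$ over $S^{\tor}$ whose graded pieces have the form $\cF_M$, and the top quotient corresponds to a lattice in $\rho_\kappa$. By functoriality of the Hodge--Tate sequence, $f^\flat$ is the image of $f$ in this quotient, multiplied by a non-zero period of $\BT$ which depends only on $\kappa$. We divide by this period and obtain an $L$-linear map
\[
\flat\colon\widehat M_\kappa(l)\to(R\otimes_\cO\rho_\kappa)^{J_l}.
\]

\begin{lemma}\label{lem:flat}
The map $\flat$ sends $\widehat S_\kappa(l)$ onto $(I\otimes\rho_\kappa)^{J_l}$. It is bijective if $\kappa=\kappa_0$ or if the ordinary locus is not empty.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:FJ}(1), applied to the other graded pieces induced from $J_l$ to $J_0$. In the two special cases the filtration has only one step.
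\end{proof}

\section{Hecke operators}\label{sec:hecke}

\subsection{Traces of differential forms}
Let $Y$ be a normal flat $\cO$-scheme of finite type, with smooth generic fibre of dimension $r$, and let $\cK_Y$ be its relative canonical sheaf. We use two facts from duality theory \cite{Har}; see also \cite[\S2]{FP}.
\begin{enumerate}
\item[(T1)] The sheaf $\cK_Y$ is reflexive and extends $\Omega^r_{Y_L}$. At a generic point of the special fibre, $Y$ is regular and $\cK_Y$ contains the image of $\Omega^r_{Y/\cO}$.
\item[(T2)] If $g\colon Y\to Y'$ is proper and generically finite and $Y'$ is smooth of relative dimension $r$, the trace of differential forms extends to a map $Rg_*\cK_Y\to\Omega^r_{Y'}$. As $\cK_Y$ has no $p$-torsion, it induces maps $g_*(\cK_Y/p^m)\to\Omega^r_{Y'}/p^m$.
\end{enumerate}

Let $J^+=\{j\in J(\Q_p):jU_0j^{-1}\subset U_0\}$, and put $n(j)=v_p(\kappa_0(j))$. Given $j\in J^+$ and $l_0\geq1$, choose $l\ge l_0$ such that $K'=K(l)\cap jK(l_0)j^{-1}$ satisfies
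\[
K(l)/K'=U_0/jU_0j^{-1}.
\]
By the Iwahori decomposition every large $l$ has this property, and so does $l=l_0$ if $j$ is a power of $z$.

\begin{lemma}\label{lem:trace}
Let $\xi$ be the valuation on $X_{K(l)}$ given by a generic point of the special fibre of $\Ig_l$. If $\varphi$ is a function on the fibre of $X_{K'}$ above $\xi$ and $|\varphi|\le1$, then $|\Tr\varphi|\le|p|^{n(j)}$.
\end{lemma}

\begin{proof}
Let $Y$ be the normalisation of $X$ in $X_{K'}$ and let $\xi'\in Y$ lie above $\xi$. The discrete valuation ring $\sO_{Y,\xi'}$ gives a point $y$ of $X_\infty$ with good reduction. As $K(l)=U_0K'$, we may take $y\in\cI$. The point $yj$ also has good reduction, and it defines a second map $\Spec\sO_{Y,\xi'}\to X$. Let $\eta$ generate $\Omega^r_X$ at the image of $\xi$; it also generates $\Omega^r_{\Ig_l}$ at $\xi$. Since $j$ acts on $\cE^{\kappa_0}_{x_0}$ by $\kappa_0(j)^{-1}$, Lemma~\ref{lem:HT}(2) gives
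\[
|\eta|_{yj}=|\kappa_0(j)|\,|\eta|_y=|p|^{n(j)}.
\]
So $\eta$ is $p^{n(j)}$ times an integral form pulled back by the second map. By (T1), $\eta\in p^{n(j)}\cK_{Y,\xi'}$. By (T2), $\Tr(\varphi)\eta=\Tr(\varphi\eta)$ is divisible by $p^{n(j)}$.
\end{proof}

\subsection{Hecke operators on the Igusa tower}
For $j\in J^+$ and a $U_0$-invariant function $\varphi$ on $\cI^*$, set
\[
\psi_j\varphi=p^{-n(j)}\sum_{u\in U_0/jU_0j^{-1}}uj\varphi .
\]
This is an action of the monoid $J^+$ which extends the action of $J_0$.

\begin{prop}\label{prop:psi}
The operators $\psi_j$ preserve $R$ and $I$, and $\psi_z$ preserves each $R_l$.
\end{prop}

\begin{proof}
Let $\varphi\in R_{l_0}$. After enlarging $L$, the sum is the trace of $j\varphi$ for the finite map $X^*_{K'}\to X^*_{K(l)}$. It is therefore analytic on $\Ig^*_l$, and it vanishes on the boundary if $\varphi$ does. Lemma~\ref{lem:trace} gives $|\psi_j\varphi|\le1$. Finally, the Galois actions coming from $\Ig$ and from the Shimura varieties differ by central elements of $J_0$, which commute with $\psi_j$. So $\psi_j\varphi$ is defined over the original field.
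\end{proof}

For $t\in T^+$ we define commuting $\Lambda$-linear operators on $\cV$ by
\[
\UU_t=\sum_{u\in N_{J,0}/tN_{J,0}t^{-1}}u\psi_t .
\]

\subsection{Hecke operators on modular forms}
On $M_\kappa(K_1(l))$ we put $\UU_t=\lambda(t)[K_1(l)tK_1(l)]$. The operator $\UU_z=\lambda(z)[K(l)zK(l)]$ is defined on $M_\kappa(K(l))$, where it extends the previous one, and on $\widehat M_\kappa(l)$. These operators preserve cusp forms. For $g\in P(\Q_p)$ we have $(gf)^\flat(y)=g\cdot f^\flat(yg)$, whence
\begin{equation}\label{equiv}
(\UU_zf)^\flat=\psi_zf^\flat,\qquad(\UU_tf)^\flat=\sum_{u\in N_{J,0}/tN_{J,0}t^{-1}}u\,(\psi_t\otimes\kappa(t)t)f^\flat .
\end{equation}

\begin{prop}\label{prop:bounded}
There is a constant $c$ such that every $\UU_t$ has norm at most $c$ on $M_\kappa(K_1(l))$, and
\[
\|\UU_z^kf\|\le c\max\bigl(\|f^\flat\|,|p|^k\|f\|\bigr)\qquad(f\in\widehat M_\kappa(l),\ k\ge0).
\]
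In particular $\UU_z$ is power-bounded on $\widehat M_\kappa(l)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:trace} to the coordinates of $tf$ in a local basis of $\omega^\kappa$. With Lemma~\ref{lem:HT}(1) this gives
\[
\Bigl\|\lambda(t)\sum_{u\in U_0/tU_0t^{-1}}utf\Bigr\|\le c\sup_{y}\|\kappa(t)t\cdot\alpha^{-1}f(y)\|,
\]
where $y=(A,\alpha)$ runs over the points of $\cI$ with good reduction and $c$ is independent of $t$. Both claims now follow from the norms of $\kappa(t)t$ and $\kappa(z)z$ on $\cE^\kappa_{x_0}$.
\end{proof}

Where the limits exist we set $e_P=\lim_k\UU_z^{k!}$ (or $\lim_k\psi_z^{k!}$) and $e_G=\lim_k\UU_{t_B}^{k!}$. The superscript $\ord$ denotes the image of $e_G$. On classical forms it is the largest subspace on which all the $\UU_t$ have unit eigenvalues.

\section{Classicality}\label{sec:class}

In this section $\kappa$ satisfies \eqref{DS}. We first compare the integral structures at the two ends of the correspondence $y\mapsto yz^k$.

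\begin{lemma}\label{lem:est}
There is a constant $c$ such that the following holds for every $k\ge0$ and every point $y$ of $X_\infty$ with good reduction.
\begin{enumerate}
\item For $w\in\omega^\lambda_y$ we have $|\lambda(z)^kw|_y\le c\,|w|_{yz^k}$.
\item If $|\Ha|_{yz^k}=|p|$, there is $\theta\ne0$ in $\Omega^1_y$ with $|\theta|_y\le c\,|p|^k\,|\theta|_{yz^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:HT}(1) we may work on $\Fl$, where the passage from $yz^k$ to $y$ is the action of $z^k$.

(1) As $\lambda$ is dominant, $\cE^\lambda$ is an equivariant quotient of the constant bundle given by the irreducible representation of $G$ of lowest weight $\lambda^{-1}$. Choose a lattice in this representation which is stable under the group scheme $G$. Then $\lambda(z)z$ preserves the lattice, so it does not increase the quotient norm on $\cE^\lambda$. The quotient norm is uniformly equivalent to $\|\cdot\|$, since both are invariant under $G(\cO_C)$, which is transitive on $\Fl(C)$.

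(2) Each $\mathfrak u\in\Lie U_0$ defines a vector field $x\mapsto\mathfrak u_x$ on $\Fl$, of norm at most $1$. Let $\delta(x)$ be the maximum of the $\|\mathfrak u_x\|$, for $\mathfrak u$ in a $\Z_p$-basis. If $\delta(x)=0$, each $x_\sigma$ is stable under $\Hom(V_\sigma/x_{0,\sigma},x_{0,\sigma})$. It is then contained in $x_{0,\sigma}$ or contains it, so $x=x_0$. By Lemma~\ref{lem:HT}(2), the continuous function $\delta(x(y'))$ does not vanish on the set of points $y'$ with good reduction and $|\Ha|_{y'}=|p|$. This set is compact in the Berkovich space of $X_\infty$, so the function is bounded below there by some $\delta_0>0$.

Put $x'=x(yz^k)$, choose $\mathfrak u\in\Lie U_0$ with $\|\mathfrak u_{x'}\|\ge\delta_0$, and let $\theta$ correspond to $\mathfrak u_{x'}$ at $yz^k$. At $y$ it corresponds to $z^k\mathfrak u_{x'}=(\mathrm{Ad}(z^k)\mathfrak u)_{x(y)}$. This has norm at most $|p|^k$, because $\mathrm{Ad}(z)\Lie U_0\subset p\Lie U_0$.
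\end{proof}

\begin{teo}\label{thm:approx}
For every $f\in\widehat M_\kappa(l)$, the distance from $\UU_z^kf$ to $M_\kappa(K(l))$ tends to $0$ as $k\to\infty$. The same holds for $\widehat S_\kappa(l)$ and $S_\kappa(K(l))$.
\end{teo}

\begin{proof}
Write $K=K(l)$. The locus $|\Ha|=1$ in $X_K^*$ is an affinoid in which $\Ig^*_l$ is open and closed. It is the generic fibre of the completion of the affine scheme where $\Ha$ is invertible in the normalisation of $X^*$. Hence the quotients $g/\Ha^s$, with $g$ a classical form (a cusp form, in the cuspidal case), are dense. As $\UU_z$ is power-bounded, we may assume that $f=g/\Ha^s$. In what follows, $c$ and $c'$ are integers independent of $k$, and $k$ is large.

\emph{Step 1: extension by zero.} Let $K_k=K\cap z^kKz^{-k}$. The maps $y\mapsto y$ and $y\mapsto yz^k$ define $X_{K_k}\to X_L\times X_L$. Take the closure of the image in $X\times X$ and normalise it in $X_{K_k}$. The two projections $p_1,p_2$ to $X$ are proper, since good reduction is invariant under isogeny. Let $Y$ be the normalised blow-up of this scheme along the ideal $(p,p_2^*\Ha)$. It is covered by the open set $Y^+$ where $p_2^*\Ha$ generates this ideal and the open set $Y^-$ where $p$ does. Put $\mathcal N=\cK_Y\otimes p_1^*\omega^\lambda$. By \eqref{KS},
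\[
f_k=\lambda(z)^kz^kf
\]
is a meromorphic section of $\mathcal N$, regular on the generic fibre of $Y^+$. We claim that for some $c$
\begin{equation}\label{cut}
p^cf_k\in H^0(Y^+,\mathcal N),\qquad p^cf_k\in p^kH^0(Y^+\cap Y^-,\mathcal N).
\end{equation}

As $\mathcal N$ is reflexive, it is enough to check this at a generic point $\xi$ of the special fibre. This gives a point $y$ of $X_\infty$ with good reduction. Consider the lattices $\Omega_i=p_i^*\Omega^1_X$ over $\sO_{Y,\xi}$, whose norms are $|\cdot|_y$ for $i=1$ and $|\cdot|_{yz^k}$ for $i=2$. Both lie in the image of $\Omega^1_{Y/\cO}$. So (T1) gives
\[
\det\Omega_2\subset\det(\Omega_1+\Omega_2)\subset\cK_{Y,\xi}.
\]
If $\xi\in Y^+$, then $|\Ha|_{yz^k}\ge|p|$, so $f(yz^k)$ is bounded independently of $k$ and $\xi$ for the lattice $\det\Omega_2\otimes p_2^*\omega^\lambda$. Lemma~\ref{lem:est}(1) then bounds $f_k$ for the lattice $\det\Omega_2\otimes p_1^*\omega^\lambda$. This proves the first half of \eqref{cut}. If also $\xi\in Y^-$, then $|\Ha|_{yz^k}=|p|$, and Lemma~\ref{lem:est}(2) gives $\det\Omega_2\subset p^{k-c'}\det(\Omega_1+\Omega_2)$. This proves the second half.

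By \eqref{cut}, the section $p^cf_k$ on $Y^+$ and the zero section on $Y^-$ glue to a section $\bar f_k\in H^0(Y,\mathcal N/p^k)$.

\emph{Step 2: the trace.} Let $\widetilde X$ be the normalisation of $X^{\tor}$ in $X_K$. Let $\mathcal B$ be the sheaf $\sO_{\widetilde X}$ in the cuspidal case, and the ideal of the reduced boundary otherwise; we regard it as a coherent sheaf on $X^{\tor}$. Put $\cF=\omega^\kappa(-D)$. The ramification of $X_K^{\tor}$ along $D$ is tame, so the formula for the different shows that $h\mapsto(b\mapsto\Tr(bh))$ identifies $\Hom(\mathcal B,\cF)[1/p]$ with $S_\kappa(K)$ in the cuspidal case and with $M_\kappa(K)$ otherwise.

The map $p_1$ factors through $\widetilde X$. By (T2), the rule $b\mapsto\Tr_{p_1}(b\bar f_k)$ defines a morphism $\mathcal B\to\cF/p^k$ over $X$. Being $\mu$-ordinary is invariant under isogeny, so $p_1^{-1}(S)\subset Y^+$. Over $S$ the morphism is therefore
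\begin{equation}\label{tr}
b\longmapsto\Tr_{X_K/X_L}(b\cdot p^c\,\UU_z^kf)\bmod p^k .
\end{equation}
The form $\UU_z^kf$ is regular, and cuspidal if $f$ is, on the whole locus $|\Ha|=1$. Integrality can be checked on $S$, so \eqref{tr} also defines a morphism $\mathcal B\to\cF/p^k$ over $S^{\tor}$. The complement of $X\cup S^{\tor}$ has codimension at least $2$ in the Cohen--Macaulay scheme $X^{\tor}\otimes\cO/p^k$. Hence the morphism extends to $X^{\tor}$.

\emph{Step 3: lifting.} The obstruction to lifting this morphism to $\Hom(\mathcal B,\cF)$ is a torsion element of $\Ext^1(\mathcal B,\cF)$. This $\cO$-module is finitely generated and independent of $k$, so its torsion is killed by some $p^{c'}$. The reduction of our morphism modulo $p^{k-c'}$ therefore lifts to a classical form $h$. Since $\widetilde X$ is \'etale over $X^{\tor}$ along $\Ig_l$, the trace pairing is perfect there, and \eqref{tr} gives $\|h-p^c\UU_z^kf\|\le|p|^{k-c'}$.
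\end{proof}

\begin{coro}\label{cor:class}
The limit $e_P$ exists pointwise on $\widehat M_\kappa(l)$. We have $e_P\widehat M_\kappa(l)=e_PM_\kappa(K(l))$ and $e_P\widehat S_\kappa(l)=e_PS_\kappa(K(l))$.
\end{coro}

\begin{proof}
The limit exists on the finite-dimensional space of classical forms. The claims follow from this, Theorem~\ref{thm:approx} and the power-boundedness of $\UU_z$.
\end{proof}

We call an operator on a torsion $\cO$-module \emph{locally finite} if every element lies in a finite stable submodule. The ordinary projector then exists and is exact. A smooth torsion representation of $J_0$ is \emph{admissible} if the $J_l$-invariants of its $\varpi$-torsion are finite for all $l$.

\begin{coro}\label{cor:adm}
The operator $\psi_z$ is locally finite on $\cW^{\cusp}$, and $e_P\cW^{\cusp}$ is admissible and injective as a representation of $J_0$.
\end{coro}

\begin{proof}
The character $\kappa_0$ is trivial modulo $\varpi$ on $J_l$. By \eqref{inj} and Lemma~\ref{lem:flat}, $\cW^{\cusp}[\varpi]^{J_l}$ is the reduction of an open bounded $\UU_z$-stable lattice in $\widehat S_{\kappa_0}(l)$. By Theorem~\ref{thm:approx}, every orbit of $\psi_z$ in it ends up in the image of the classical forms, which is finite. Local finiteness passes to extensions and unions, and injectivity passes to direct summands.
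\end{proof}

\section{The boundary of the Igusa tower}\label{sec:boundary}

\subsection{Boundary strata}
Let $q\ge1$ and suppose that $V$ has an isotropic $F$-subspace $W$ of dimension $q$. Let $Q_W$ be its stabiliser and $G_q$ the group of similitudes of $W^\perp/W$, which has signatures $(a_\sigma-q,b_\sigma-q)$. The action on $W^\perp/W$ and the determinant on $V/W^\perp$ give a surjection
\begin{equation}\label{levi}
Q_W\to G_q\times\Res_{F/\Q}\Gm,\qquad g\mapsto(g',g'').
\end{equation}
Its kernel is an extension of $\SL_F(W)$ by a unipotent group, so it satisfies strong approximation. A \emph{cusp label of rank $q$} is an element $\fc$ of the finite set $Q_W(\A_f^p)\backslash G(\A_f^p)/\cH$. If $g$ represents $\fc$, we let $\cH_\fc$ be the image of $g\cH g^{-1}\cap Q_W(\A_f^p)$ under \eqref{levi}. It is neat.

From now on $W$ denotes any $G(\Q_p)$-translate of $W\otimes\Q_p$, that is, any isotropic free $F\otimes\Q_p$-submodule of $V_p$ of rank $q$, and we transport \eqref{levi} by conjugation. The adelic description of the Baily--Borel compactification \cite[Chapter 6]{Pin}, together with strong approximation, gives the following. The boundary of $X_\infty^*(\C_p)$ is the disjoint union of subsets $Z_{W,\fc}$, for $W$ and $\fc$ of equal rank, and $Z_{W,\fc}\,g=Z_{g^{-1}W,\fc}$. The set $Z_{W,\fc}$ is the tower of Shimura varieties of tame level $\cH_\fc$ for $G_q\times\Res_{F/\Q}\Gm$, and $Q_W(\Q_p)$ acts on it through \eqref{levi}. At finite level, the normalisation of the closure of a stratum is its minimal compactification. We mark with a prime the objects attached to $G_q$.

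\begin{lemma}\label{lem:strata}
A point of $Z_{W,\fc}$ lies in $\cI^*$ if and only if $W\subset V^{\mult}$ and its image in the tower for $G_q$ lies in $\cI'$, where $\cI'$ is defined by the filtration that the $V_{v,a}$ induce on $W^\perp/W$.
\end{lemma}

\begin{proof}
Lift the point to a compatible system of points of the $X_K^{\tor}$. We obtain a semi-abelian scheme over $\cO_{\C_p}$, whose generic fibre is an extension of an abelian variety $A'$ by a torus. By the construction of the boundary charts, the level structure identifies its rational Tate module with $W^\perp$ and that of the torus with $W$. Moreover $A'$, with the induced level structure, is the image of our point in the tower for $G_q$. The point lies in $\cI^*$ if and only if the reduction is $\mu$-ordinary and $V_pH_{v,a}=V_{v,a}$ for all $v$ and $a\in\mathbf a_v$. The $v$-divisible group of the torus is multiplicative, so it lies in each $H_{v,a}$, and the quotients form the canonical filtration of $A'$.
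\end{proof}

The group $J_0$ is transitive on the $W\subset V^{\mult}$ of rank $q$. We choose
\[
W_q=\bigoplus_{v\mid p}\bigl\langle e_i:\min\mathbf a_v-q<i\le\min\mathbf a_v\bigr\rangle_{F_v},\qquad Q_q=Q_{W_q},\qquad\cI_\fc=\cI^*\cap Z_{W_q,\fc}.
\]
Then $J\cap Q_q$ is a parabolic subgroup of $J$ containing the Borel subgroup opposite to $B_J$. Choose an open subgroup $\cH'\times\cH''$ of $\cH_\fc$. By Lemma~\ref{lem:strata}, $\cI_\fc$ is a quotient of
\begin{equation}\label{cover}
\cI'\times\bigl(\A_{F,f}^\times/\overline{F^\times\cH''}\bigr),
\end{equation}
with $\cI'$ of tame level $\cH'$. An element of $R_l$ thus restricts to finitely many elements of $R'_l$, after a finite extension of scalars.

The group $U$ acts trivially on $V^{\mult}$ and on $V_p/(V^{\mult})^\perp$. So it lies in $Q_q$, and \eqref{levi} maps it onto $U'\times1$. Let $U''$ be the kernel; it acts trivially on $\cI_\fc$. Summing first over $U''_0$, we get for $j\in J^+\cap Q_q$ and $\varphi\in R$
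\begin{equation}\label{bdry}
\begin{gathered}
(\psi_j\varphi)|_{\cI_\fc}=p^{\delta(j)}\,\psi_{j'}\,j''\,(\varphi|_{\cI_\fc}),\\
\delta(j)=v_p\bigl([U_0'':jU_0''j^{-1}]\bigr)+n'(j')-n(j).
\end{gathered}
\end{equation}
A non-compact positive root of $G$ is either a non-compact positive root of $G_q$ or a root of $U''$. Hence
\begin{equation}\label{delta}
\delta(z)=\sum_{\beta\text{ compact root of }U''}v_p(\beta(z)).
\end{equation}

\subsection{The case without ordinary locus}

\begin{teo}\label{thm:cusp}
If the ordinary locus is empty, then $\psi_z^mR\subset I+p^mR$ for all $m$.
\end{teo}

\begin{proof}
We may assume that the boundary is not empty. There are $v$ and $\sigma\in\Sigma_v$ such that $a=\min\mathbf a_v<a_\sigma$. The root $\sigma(t_a/t_{a+1})$ is compact. It occurs in $U$ because $a\in\mathbf a_v$, and in $U''$ because the $v$-component of $e_a$ lies in $W_q$. So $\delta(z)\ge1$ by \eqref{delta}, for every $q$.

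Let $\varphi\in R_l$. By \eqref{bdry} and Proposition~\ref{prop:psi} for $G_q$, we have $|\psi_z^m\varphi|\le|p|^m$ on every $\cI_\fc$. As $\psi_z$ commutes with $J_0$, this bound holds on the whole boundary of $\cI^*$, hence on the generic fibre of the boundary divisor of $\Ig_l$. This divisor is flat over $\cO$ with reduced special fibre. So $\psi_z^m\varphi$ vanishes on it modulo $p^m$, and defines a section of $\sO(-D)/p^m$. By Proposition~\ref{prop:FJ}(1), this section lifts to $I_l$.
\end{proof}

\subsection{The case with ordinary locus}
In this subsection the ordinary locus is not empty. Then $X$, $\BT$ and $\Ig$ are defined over $\Z_p$, and so are the $\psi_j$, by the proof of Proposition~\ref{prop:psi}. We work over $\Z_p$ and extend scalars to $\cO$ at the end. All the roots of $U$ are non-compact, so $\psi_j$ is an average and $\delta(j)=0$.

Put $\Fr(\varphi)=z^{-1}\varphi$. This is a ring endomorphism of $R_l$ which commutes with $J_0$, and $\psi_z\Fr=1$. The map $y\mapsto yz^{-1}$ is the quotient by the multiplicative part of the $p$-torsion, with the Frobenius twist of the Igusa structure. Thus $\Fr(\varphi)\equiv\varphi^p\pmod p$.

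\begin{lemma}\label{lem:frob}
Let $\sA$ be a flat $\Z_p$-algebra topologically of finite type, $\Fr$ a lift of Frobenius, $\psi$ a $\Z_p$-linear left inverse of $\Fr$, and $\Delta$ a finite group acting on $\sA$ and commuting with both. Let $\fb$ be an ideal stable under $\Fr$, $\psi$ and $\Delta$, such that $\sA/\fb$ is flat. Let $M$ be a $\Z_p[\Delta]$-module of finite cardinality.
\begin{enumerate}
\item The ring $\sA/(\fb,p)$ is reduced.
\item The map $(M\otimes\sA)^\Delta\to(M\otimes\sA/\fb)^\Delta$ is surjective.
\item If $\Delta$ acts freely on the $\C_p$-points of the affinoid of $\sA$ outside $V(\fb)$, then $H^1(\Delta,M\otimes\fb)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Frobenius of $\sA/(\fb,p)$ has a left inverse, whence (1). For $b\in\fb$ we have $\Fr(b)-b^p\in\fb\cap p\sA=p\fb$, so
\begin{equation}\label{contr}
\Fr^k(\fb)\subset(\fb,p)^k\,\fb .
\end{equation}
The ring $\sA^\Delta$ is noetherian and $\sA$ is finite over it. Let $\fa=(\fb\cap\sA^\Delta,p)$. The ideals $\fa\sA$ and $(\fb,p)$ have the same radical. The $\sA^\Delta$-module $H=H^1(\Delta,M\otimes\fb)$ is finitely generated; let $H'$ be its $\fa$-power torsion. It is stable under $\Fr$. By \eqref{contr} and the Artin--Rees lemma for cocycles inside cochains, for every $s$ we have $\Fr^kH\subset\fa^sH$ when $k$ is large. By Artin--Rees again, $H'\cap\fa^sH=0$ for large $s$. So $\Fr$ is nilpotent on $H'$. It is also injective on $H$, having the left inverse $\psi$. Thus $H'=0$.

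The cokernel in (2) embeds in $H$ and is killed by a power of $\fa$, so it is zero. For (3), recall that a point $\sA\to\overline{\mathbb F}_p$ has a unique lift $\sA\to W(\overline{\mathbb F}_p)$ compatible with the Frobenius lifts. By uniqueness the point and its lift have the same stabiliser. So $\Delta$ acts freely on $\Spec\sA/p$ outside $V(\fb)$. It follows that $H$ is supported on $V(\fa)$, that is, $H=H'=0$.
\end{proof}

Let $R^{(q)}_l\subset R_l$ be the ideal of functions which vanish on the strata of rank $>q$, and let $\cW^{(q)}=\varinjlim_lR_l^{(q)}\otimes\Q_p/\Z_p$. This is a finite increasing filtration of $\cW$, stable under $J^+$ and $\Fr$, and $\cW^{(0)}=\cW^{\cusp}$. For a cusp label $\fc$, define $\cW_\fc^{\cusp}$ in the same way from the cuspidal analytic functions of finite level on $\cI_\fc$ which are bounded by $1$. The images of $\cI_\fc$ at finite level are defined over $\Q_p$, because $W$ and $\fc$ are read off from the torus part of $\cG$ and the level structures. Finally put
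\[
E_\fc=\{u\in\cO_F^\times:(1,u)\in\cH_\fc\},\qquad\Delta_\fc=J_0'\times(\cO_F\otimes\Z_p)^\times/\overline{E}_\fc .
\]
The group $E_\fc$ is torsion-free by neatness, and its image at $p$ acts trivially on $\cI_\fc$.

\begin{teo}\label{thm:exact}
For $q\ge1$, restriction to the strata of rank $q$ gives an exact sequence
\[
0\to\cW^{(q-1)}\to\cW^{(q)}\to\bigoplus_{\mathrm{rk}\,\fc=q}\Ind_{(J\cap Q_q)_0}^{J_0}\cW_\fc^{\cusp}\to0 .
\]
It stays exact after applying $\Hom_{J_0}(M,-)$, for every finite smooth module $M$. Each $\cW^{\cusp}_\fc$ is an injective smooth torsion $\Delta_\fc$-module.
\end{teo}

\begin{proof}
Let $\sA=R_l/R_l^{(q-1)}$ and let $\widetilde\sA$ be its normalisation, a finite $\sA$-algebra. The generic fibre of $\widetilde\sA$ is the disjoint union of the minimal compactifications of the strata of rank $q$ of $\Ig_l^*$. Let $\fj\subset\widetilde\sA$ be the ideal of functions vanishing on their boundaries. By Lemma~\ref{lem:strata}, the limit over $l$ of $\fj\otimes\Q_p/\Z_p$ is the last term of the sequence. For the exactness we must show that $\fj\subset\sA$.

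The operators $\Fr$ and $\psi_z$ extend to $\widetilde\sA$ and preserve $\fj$; for $\psi_z$ this is \eqref{bdry} together with Proposition~\ref{prop:psi}. By Lemma~\ref{lem:frob}(1), $\sA/p$ is reduced. This has two consequences. First, $\sA=\widetilde\sA\cap\sA[1/p]$. Second, $\sA$ and $\widetilde\sA$ agree at the generic points of the special fibre, so $\Fr$ is also a lift of Frobenius on the normal ring $\widetilde\sA$. The generic fibres of $\sA$ and $\widetilde\sA$ agree outside $V(\fj)$, so the first consequence gives $\fj^s\subset\sA$ for some $s$. By \eqref{contr}, for every $m$ and all large $k$,
\[
\fj=\psi_z^k\Fr^k(\fj)\subset\psi_z^k(\fj^s+p^m\widetilde\sA)\subset\sA+p^m\widetilde\sA .
\]
As $\sA$ is closed in $\widetilde\sA$, we get $\fj\subset\sA$, that is, $\fj=R_l^{(q)}/R_l^{(q-1)}$.

The second assertion is Lemma~\ref{lem:frob}(2) for the ideal $R_l^{(q-1)}$ of $R_l$, the group $J(\Z/p^l)$ and the module $M^*$.

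For the last one we apply Lemma~\ref{lem:frob}(3) to the factor of $\widetilde\sA$ belonging to $(W_q,\fc)$, with $\Delta=J'(\Z/p^l)\times(\cO_F/p^l)^\times/E_\fc$. We have to check that $\Delta$ acts freely on the open stratum. An element with a fixed point comes from a pair $(\gamma,u)\in G_q(\Q)\times F^\times$ which is integral at $p$, lies in a conjugate of $\cH_\fc$, and fixes a point of the symmetric space. Then $\gamma$ has finite order, so $\gamma=1$ by neatness, and $u\in E_\fc$. Hence the action is free. The vanishing of $H^1$ for all $M$ and $l$ shows that $\Hom_{\Delta_\fc}(-,\cW_\fc^{\cusp})$ is exact on finite modules.
\end{proof}

\section{Hida theory}\label{sec:hida}

\subsection{Forms which are ordinary for one operator}

\begin{teo}\label{thm:P}
\begin{enumerate}
\item The operator $\psi_z$ is locally finite on $\cW$. The action of $J^+$ on $\Pi=e_P\cW$ extends to an admissible representation of $J(\Q_p)$, and $\Pi^{\cusp}=e_P\cW^{\cusp}$ is injective over $J_0$.
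\item If the ordinary locus is empty, then $\Pi=\Pi^{\cusp}$.
\item If it is not empty, then $\Pi$ has a finite filtration by subrepresentations $\Pi^{(q)}$, which splits over $J_0$, with $\Pi^{(0)}=\Pi^{\cusp}$ and
\[
\Pi^{(q)}/\Pi^{(q-1)}\cong\bigoplus_{\mathrm{rk}\,\fc=q}\Ind_{(J\cap Q_q)(\Q_p)}^{J(\Q_p)}\Pi_\fc,\qquad\Pi_\fc=e_P\cW_\fc^{\cusp}.
\]
\item If $\kappa$ satisfies \eqref{DS}, then for every $l\geq1$ the map $\flat$ gives isomorphisms
\[
e_PM_\kappa(K(l))\cong(e_PR\otimes\rho_\kappa)^{J_l},\qquad e_PS_\kappa(K(l))\cong(e_PI\otimes\rho_\kappa)^{J_l}.
\]
\end{enumerate}
\end{teo}

\begin{proof}
The group $J(\Q_p)$ is obtained from $J^+$ by inverting the central element $z$, so it acts on the image of $e_P$. If the ordinary locus is empty, (1) and (2) follow from Corollary~\ref{cor:adm} and Theorem~\ref{thm:cusp}.

Suppose that it is not empty. By \eqref{cover}, $\cW^{\cusp}_\fc$ embeds, after extension of scalars, in the space of locally constant functions from $\A_{F,f}^\times/\overline{F^\times\cH''}$ to $\cW'^{\cusp}$. This profinite group is a finite union of orbits of $(\cO_F\otimes\Z_p)^\times$, and $\psi_z$ acts as $\psi_{z'}$ times a translation. By Corollary~\ref{cor:adm} for $G_q$, the operator $\psi_z$ is locally finite on $\cW_\fc^{\cusp}$ and $\Pi_\fc$ is admissible. Theorem~\ref{thm:exact} now gives (1).

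Put $\Pi^{(q)}=e_P\cW^{(q)}$. By \eqref{bdry}, restriction $\Pi^{(q)}\to\Pi_\fc$ is equivariant for $(J\cap Q_q)(\Q_p)$. Frobenius reciprocity gives the map in (3), which is bijective by Theorem~\ref{thm:exact} and the Iwasawa decomposition. Write the quotient as an increasing union of finite $J_0$-submodules. By Theorem~\ref{thm:exact} each of them lifts to $\cW^{(q)}$, hence to $\Pi^{(q)}$ after applying $e_P$. By admissibility it has only finitely many lifts. An inverse limit of non-empty finite sets is non-empty, so there is a splitting.

For (4), Proposition~\ref{prop:bounded} shows that $f^\flat=0$ implies $e_Pf=0$, which gives injectivity. Let $\varphi$ belong to one of the spaces on the right. By Lemma~\ref{lem:flat}, together with (2) when the ordinary locus is empty, we have $\varphi=f^\flat$ for some $f\in\widehat M_\kappa(l)$, which can be taken cuspidal if $\varphi$ is. Then $\varphi=(e_Pf)^\flat$ by \eqref{equiv}, and $e_Pf$ is classical by Corollary~\ref{cor:class}.
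\end{proof}

\begin{rmk}
If the ordinary locus is not empty, the constant function $1$ lies in $e_PR$. So for a non-compact Shimura variety, $\Pi=\Pi^{\cusp}$ holds if and only if the ordinary locus is empty. In that case (4) shows that a classical $\UU_z$-ordinary form whose weight satisfies \eqref{DS} vanishes at all the cusps, and not only at those of the Igusa tower.
\end{rmk}

\subsection{Ordinary forms}
We need two standard lemmas. The first is Hida's contraction argument. Let $\Iw_l\subset J_0$ be the inverse image of $B_J(\Z/p^l)$. Let $\rho^\circ\subset\rho_\kappa$ be a lattice stable under the group scheme $J$, and let $\ell\colon\rho^\circ\to\cO$ be the coordinate on its lowest weight vector $w_0$.

\begin{lemma}\label{lem:hida}
Let $\Theta$ be an admissible representation of $J(\Q_p)$ killed by $p^m$, and $\varepsilon$ a character of $T(\Z/p^l)$. Let $t\in T^+$ act on $\Theta\otimes\rho^\circ$ by $t\otimes\kappa(t)t$. Then $\ell$ induces an isomorphism
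\[
\bigl(\Theta\otimes\rho^\circ(\varepsilon^{-1})\bigr)^{\Iw_l,\ord}\cong\Theta^{N_{J,0},\ord}[\kappa\varepsilon].
\]
\end{lemma}

\begin{proof}
Write $t=t_B$. For $l'\ge l$, the Iwahori decomposition shows that $\UU_t$ maps the invariants of $\Iw_{l'+1}$ to those of $\Iw_{l'}$. So on the left we may replace $\Iw_l$ by $B_{J,0}$. Then $\ell$ maps the invariants to $\Theta^{N_{J,0}}[\kappa\varepsilon]$. Modulo $p^m$, the operator $(\kappa(t)t)^m$ is the projection onto $w_0$, and $t^mN_{J,0}t^{-m}$ acts trivially on $\rho^\circ$. So
\[
\varphi\longmapsto\sum_{u\in N_{J,0}/t^mN_{J,0}t^{-m}}ut^m\varphi\otimes uw_0
\]
is a well-defined map in the other direction, and both composites are $\UU_t^m$.
\end{proof}

Let $\delta_B$ be the modulus character, so that $\delta_B(t)^{-1}=[N_0:tN_0t^{-1}]$ for $t\in T^+$. Call an unramified character $\chi$ of $T(\Q_p)$ ordinary if $\lambda\chi\delta_B^{-1/2}$ takes unit values on $T^+$. Let $M_\kappa(G_0)^{\ord}$ be the sum of the generalised eigenspaces of the spherical Hecke algebra at $p$ whose Satake parameter is represented by such a $\chi$.

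\begin{lemma}\label{lem:sph}
Suppose that $\lambda$ is dominant and that $v_p(\lambda(\beta^\vee(p)))>0$ for every positive coroot $\beta^\vee$ of the maximal split torus; this holds if $\lambda$ is strictly dominant. Then $e_G\colon M_\kappa(G_0)^{\ord}\to M_\kappa(K_0(1))^{\ord}$ is bijective, and likewise for cusp forms.
\end{lemma}

\begin{proof}
Extend scalars to $\C_p\cong\C$. Both sides are exact functors of the finite length representation of $G(\Q_p)$ generated by the forms of level $K_0(1)$. It is therefore enough to consider an irreducible subquotient. If either side is non-zero for it, it is a subquotient of the normalised principal series $I(\chi)$ for an ordinary $\chi$. With $t=\beta^\vee(p)$, the hypothesis gives
\[
|v_p(\chi(t))|>v_p(\delta_B^{-1/2}(t)).
\]
The zeros and poles of the rank one factors $c_\beta(\chi^{\pm1})$ of \cite[\S3]{Ca} all satisfy the opposite, non-strict, inequality. So $\chi$ is regular and all these factors are finite and non-zero. By \cite[\S3]{Ca}, $I(\chi)$ is then irreducible, its Iwahori invariants are a sum of eigenlines for the $\UU_t$ indexed by the Weyl conjugates of $\chi$, and the spherical vector has a non-zero component on each line. Exactly one of these lines is ordinary.
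\end{proof}

In the situation of Theorem~\ref{thm:P}(3) and for $\fc$ of rank one, put $\cV_\fc^{\cusp}=(\cW_\fc^{\cusp})^{N'_{J,0}}$. The map \eqref{levi} identifies $T$ with $T'\times\Res_{F/\Q}\Gm$ over $\Z_p$, and we view $E_\fc$ as a subgroup of the second factor of $T_0$.

\begin{teo}\label{thm:main}
Parts (1)--(4) of the theorem in the introduction hold.
\end{teo}

\begin{proof}
(1) The operator $\UU_{t_B}$ is a multiple of $\psi_z$, so it is locally nilpotent on $(1-e_P)\cV$. The module $e_P\cV=\Pi^{N_{J,0}}$ is the union of the finite $\UU_{t_B}$-stable submodules $\Pi[p^m]^{J_0\cap K_1(l)}$. So $e_G$ exists on $\cV$, and $\cV^{\ord}=\Pi^{N_{J,0},\ord}$. Apply Lemma~\ref{lem:hida} to $\Pi[\varpi]$, with the trivial weight, $l=1$ and any $\varepsilon$. It shows that $\cV^{\ord}[\mathfrak m]$ is finite for each maximal ideal $\mathfrak m$ of $\Lambda$. By Nakayama's lemma $\cV^{\ord,*}$ is of finite type.

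The module $\Pi^{\cusp}$ is injective over $J_0$, hence over the closed subgroup $B_{J,0}$. Its $N_{J,0}$-invariants are therefore injective over $T_0$, and so is their direct summand $\cV^{\cusp,\ord}$. The dual is projective.

(2) This follows from Theorem~\ref{thm:P}(2).

(3) The filtration of Theorem~\ref{thm:P}(3) splits over $J_0$. So it induces a filtration of $\cV^{\ord}$ whose graded pieces are the ordinary parts of the $N_{J,0}$-invariants of the $\Pi^{(q)}/\Pi^{(q-1)}$. Composing the splittings with $e_G$, we see that this filtration splits over $\Lambda$.

Emerton proves that, if $\Theta$ is an admissible representation of a Levi subgroup, the ordinary part with respect to a parabolic of the induction of $\Theta$ from the opposite parabolic is $\Theta$ \cite[Proposition 4.3.4]{Em}. The Levi subgroup of $J\cap Q_q$ is $J'\times\GL(W_q)$. Let $N^{q}$ be the intersection of $N_J$ with the second factor. Taking ordinary parts in stages gives
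\[
\bigl(\Ind_{J\cap Q_q}^J\Pi_\fc\bigr)^{N_{J,0},\ord}\cong\Pi_\fc^{N'_{J,0}\times N^q_0,\ord}.
\]
Now $N^q$ lies in the kernel of \eqref{levi}, so it acts trivially on $\Pi_\fc$. On the right, $\UU_{t_B}$ is therefore a multiple of $[N_0^q:t_BN^q_0t_B^{-1}]$. For $q\ge2$ this index is divisible by $p$, and the ordinary part is zero. For $q=1$ we obtain $\cV_\fc^{\cusp,\ord}$. By Theorem~\ref{thm:exact}, $\Pi_\fc$ is injective over $\Delta_\fc$. As in (1), it follows that $\cV_\fc^{\cusp,\ord,*}$ is finite projective over $\cO\llbracket T_0/\overline E_\fc\rrbracket$.

(4) Theorem~\ref{thm:P}(4) and \eqref{equiv} give
\[
M_\kappa(K_1(l),\varepsilon)^{\ord}\cong\Bigl(\varprojlim_m\bigl(\Pi[p^m]\otimes\rho^\circ(\varepsilon^{-1})\bigr)^{\Iw_l,\ord}\Bigr)[1/p].
\]
By Lemma~\ref{lem:hida} the right-hand side is
\[
\bigl(\varprojlim_m\cV^{\ord}[p^m][\kappa\varepsilon]\bigr)[1/p]=\Hom_\Lambda\bigl(\cV^{\ord,*},L(\kappa\varepsilon)\bigr).
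\]
The same argument applies to cusp forms. The isomorphism is $f\mapsto\ell\circ f^\flat$, which commutes with the $\UU_t$ and with the Hecke correspondences away from $p$. The statement at level prime to $p$ is Lemma~\ref{lem:sph}.
\end{proof}

\appendix
\section{Optimality of the range of weights}

We prove part (5) of the theorem by counting forms in a tower of tame levels.

\begin{teo}
Suppose that $\kappa$ does not satisfy \eqref{DS}. Then there are a character $\varepsilon$ of $T(\mathbb F_p)$ and a tame level contained in $\cH$ for which
\[
\dim S_\kappa(K_1(1))<\dim\Hom_\Lambda\bigl(\cV^{\cusp,\ord,*},L(\kappa\varepsilon)\bigr).
\]
\end{teo}

\begin{proof}
Choose $\varepsilon$ with $\kappa\varepsilon\equiv\kappa_0\pmod\varpi$. By projectivity and the control theorem in weight $\kappa_0$, the right-hand side equals $\dim S_{\kappa_0}(K_0(1))^{\ord}$. Let $\cH_i$ be the principal congruence subgroups of $\cH$ whose level is the $i$-th power of a fixed prime other than $p$, and put $m_i=[\cH:\cH_i]$.

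By neatness, the components of the complex Shimura varieties are quotients by arithmetic subgroups of $G^{\der}$. On such a component, the dimension of the space of cusp forms of weight $\kappa$ is the cuspidal multiplicity of the irreducible lowest weight module attached to $\kappa$. By Harish-Chandra's criterion this module is in the discrete series if and only if \eqref{DS} holds. Let $d(\kappa)$ be its formal degree in that case, and $0$ otherwise. In a tower of normal subgroups with trivial intersection, the cuspidal multiplicity divided by the covolume tends to $d(\kappa)$ \cite{DW,Sa}. So at tame level $\cH_i$, for any compact open $K\subset G(\Q_p)$,
\begin{equation}\label{limit}
\lim_i\frac{\dim S_\kappa(K)}{m_i}=\frac{c\,d(\kappa)}{\mathrm{vol}(K)},
\end{equation}
with $c>0$ independent of $K$. In particular the left-hand side of the inequality in the theorem is $o(m_i)$.

Let $\tau$ run over the facets of the standard chamber in the building of $G^{\der}(\Q_p)$, let $K_\tau$ be the corresponding parahoric subgroups, and put
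\[
\chi_i=\sum_\tau(-1)^{\dim\tau}\dim S_{\kappa_0}(T_0K_\tau)\qquad\text{at tame level }\cH_i .
\]
The sum $\sum_\tau(-1)^{\dim\tau}\mathrm{vol}(K_\tau)^{-1}$ gives the Euler--Poincar\'e measure, which is not zero \cite[\S3]{Se}. By \eqref{limit}, $\chi_i/m_i$ has a non-zero limit.

Consider the unitary representation of $G^{\der}(\Q_p)$ generated by $S_{\kappa_0}(K_0(1))$. As $T_0$ commutes with the Iwahori--Hecke algebra of $G^{\der}$, its $K_\tau$-invariants are $S_{\kappa_0}(T_0K_\tau)$. So $\chi_i$ is the Euler characteristic of its smooth cohomology. An irreducible unitary representation has no cohomology unless its component on each simple factor is trivial or Steinberg, and the Steinberg representation has Euler characteristic $\pm1$ \cite[XI, \S3]{BW}. Trivial components do not occur here. Indeed, by strong approximation they would give forms invariant under $G^{\der}(\mathbb R)$, which is not compact because \eqref{DS} fails for $\kappa$. Hence the Steinberg representation occurs $|\chi_i|$ times.

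In weight $\kappa_0$ we have $\lambda=1$. On the Iwahori vector of a Steinberg representation, $\UU_t$ acts by $\pm1$ for $t\in T^+\cap G^{\der}$, while the centre of $G(\Q_p)$ acts on forms of weight $\kappa_0$ with finite order. Every element of $T^+$ has a power which is a product of elements of these two kinds, so these vectors are ordinary. Thus $\dim S_{\kappa_0}(K_0(1))^{\ord}\ge|\chi_i|$, and the inequality holds for large $i$.
\end{proof}

\end{document}
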